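\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{\bf A short proof of global existence and optimal decay for
compressible viscoelastic flows in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hu and Wu on small
$H^2$ solutions of the compressible viscoelastic system. In material
coordinates, the linear theory reduces to a damped oscillator. One contraction
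on the whole time axis gives the global solution, Nash's inequality gives the
decay rates, and comparison with the undamped oscillator gives the lower
bounds. Integrability of the data is relaxed to boundedness of their Fourier
transform near the origin.
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and deformation gradient $F$ of a compressible
Hookean viscoelastic fluid in $\R^3$ obey
\begin{subequations}\label{sys}
\begin{gather}
\rho_t+\dv(\rho u)=0,\label{mass}\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\nabla\dv u
+\nabla P(\rho)=\alpha\dv(\rho FF^T),\label{mom}\\
F_t+u\cdot\nabla F=\nabla u\,F.\label{def}
\end{gather}
\end{subequations}
Here $\mu>0$, $2\mu+3\lambda>0$, $\alpha>0$, and the pressure $P$ is smooth and
increasing, so that $\gamma:=P'(1)\ge0$. Our conventions are
$(\nabla u)^{ij}=\partial_ju^i$ and $(\dv M)^i=\partial_jM^{ij}$. We prescribe
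\begin{equation}\label{data}
(\rho,u,F)|_{t=0}=(\rho_0,u_0,F_0),
\end{equation}
subject to the constraints
\begin{equation}\label{con}
\dv(\rho_0F_0^T)=0,\qquad
F_0^{lk}\partial_lF_0^{ij}=F_0^{lj}\partial_lF_0^{ik}.
\end{equation}

Local strong solutions were constructed in \cite{HW1}, and global ones near
equilibrium in \cite{HW2,QZ}. Hu and Wu \cite{HuWu} treated small $H^2$ data and
gave upper and lower decay rates. They combine local existence, five lemmas of
energy and elliptic type, the Green matrix of the linearized system, and a
second reformulation for the lower bounds. Later work covers higher derivatives
\cite{LWY}, diffusion waves \cite{I} and critical Besov spaces \cite{BFWY,PX}.
Closest to the present paper are the works of Jiang and Jiang \cite{JJ} and of
Fu, Huang and Jiang \cite{FHJ}, who study \eqref{sys} in material coordinates.
The whole-space result \cite{FHJ} uses one more derivative and, for its sharp
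rates, an integrable displacement. It rests on local existence, time-weighted
energy estimates and spectral analysis.

Our aim is a simpler proof of the theorem of \cite{HuWu}. We use the coordinates
of \cite{FHJ,JJ} and keep the equation in divergence form. There is then no
transport term, and the only constraint left is that one unknown is a gradient.
As a result, no separate local theory, commutator estimate or Green matrix is
needed, and the decay rates come from two scalar differential inequalities.

The tools are known. Solving a viscous compressible system by contraction in
Lagrangian coordinates is the approach of Danchin \cite{D}, and the reduced
system is a strongly damped wave equation of the kind studied in \cite{KT,P}.
The Lyapunov function in frequency space follows Umeda, Kawashima and Shizuta
\cite{UKS}. Deducing decay from a uniform low-frequency bound goes back to Nash
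\cite{N} and Schonbek \cite{S}; for compressible flows see \cite{BFWY,GW,XX}.

Write $V=(\rho-1,u,F-I)$ and $(\varrho,m,\F)=(\rho-1,\rho u,\rho F-I)$, and let
$B=\{|\xi|\le1\}$. A solution is called \emph{strong} if, on each compact time
interval, the perturbation lies in $C_tH^2$ and the velocity in $L^2_tH^3$.

\begin{theorem}\label{main}
There is $\delta_0>0$ such that the following holds for all data satisfying
\eqref{con} and $\|V_0\|_{H^2}\le\delta_0$.

{\rm(i)} Problem \eqref{sys}--\eqref{data} has a unique global strong solution,
and for all $t\ge0$
\begin{equation}\label{energy}
\|V(t)\|_{H^2}^2+\int_0^t\big(\|\nabla(\rho,F)\|_{H^1}^2
+\|\nabla u\|_{H^2}^2\big)\,ds\le C\|V_0\|_{H^2}^2.
\end{equation}

{\rm(ii)} Suppose that $V_0\in L^1$ or, more generally, that
\begin{equation}\label{low}
\hat V_0\in L^\infty(B).
\end{equation}
Then for all $t\ge0$
\begin{align}
\|V(t)\|_{L^p}&\le C(1+t)^{-\frac32(1-\frac1p)},\qquad 2\le p\le6,\label{Lp}\\
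\|\nabla V(t)\|_{H^1}&\le C(1+t)^{-\frac54}.\label{grad}
\end{align}

{\rm(iii)} Suppose, besides \eqref{low}, that for some $c_0,\eta>0$
\begin{equation}\label{nondeg}
|\hat\varrho_0(\xi)|\ge c_0,\qquad |\hat m_0(\xi)|\le C|\xi|^\eta
\qquad\text{for small }|\xi|.
\end{equation}
Then there are $c_1>0$ and $t_0\ge0$ such that
\begin{align}
\min\big\{\|\rho(t)-1\|_{L^2},\|F(t)-I\|_{L^2}\big\}
&\ge c_1(1+t)^{-\frac34},\qquad t\ge0,\label{lb1}\\
\|u(t)\|_{L^2}&\ge c_1(1+t)^{-\frac34},\qquad t\ge t_0.\label{lb2}
\end{align}
\end{theorem}

\begin{remark}
Parts (i) and (ii) contain the corresponding assertions of
\cite[Theorem 1.1]{HuWu}. In the arXiv version of that paper the lower bounds
are derived for $V_0\in L^1$, under \eqref{nondeg} and a further condition on
$\hat\F_0^T-\hat\F_0$, and are stated without $t_0$. However, \eqref{con} and
$V_0\in L^1$ force $\hat\varrho_0(0)=0$ (Remark \ref{vac}), so that assertion
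holds vacuously. This is why we work with \eqref{low}. Under \eqref{low} the
hypotheses can be met, and $t_0$ cannot be omitted from \eqref{lb2}
(Remark \ref{ex}).
\end{remark}

\noindent{\bf Notations.} We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$,
$r=|\xi|$, $n=\xi/r$ and $\cof M=(\det M)M^{-T}$. Pointwise statements in $\xi$
hold almost everywhere. The letters $C$ and $\kappa$ denote positive constants
independent of time, and $f\sim g$ means $\kappa g\le f\le Cg$. In Section 2
these constants depend only on $\mu,\lambda,\alpha,P$. Afterwards they may also
depend on the data.

\medskip
Parts (i), (ii) and (iii) are proved in Sections 2, 3 and 4, respectively.

\section{Global existence}

\subsection{Reformulation}

For $f\in H^2$, Sobolev's inequality gives
$\|f\|_{L^\infty}+\|\nabla f\|_{L^4}\le C\|\nabla f\|_{H^1}$. Hence, by the
Leibniz rule,
\begin{equation}\label{prod}
\|fg\|_{H^k}\le C\|\nabla f\|_{H^1}\|g\|_{H^k},\qquad k=0,1,2.
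\end{equation}
If $\phi$ is a fixed function, smooth near $0$, and $f,g$ are small in $H^2$, then
\begin{equation}\label{comp}
\|\nabla^j(\phi(f)-\phi(g))\|_{H^{2-j}}\le C\|\nabla^j(f-g)\|_{H^{2-j}},
\qquad j=0,1.
\end{equation}
For $g=0$ this follows from the chain rule. That case shows that
$\phi(f)-\phi(g)=(\phi'(0)+h)(f-g)$ with $\|h\|_{H^2}\le C$, and \eqref{prod}
gives the general case. We also need the usual rules for changing variables.

\begin{lemma}\label{change}
Let $X:\R^3\to\R^3$ be $C^1$, with $\|\nabla X-I\|_{H^2}$ small. Then $X$ is a
diffeomorphism, and $f\mapsto f\circ X$ is an isomorphism of $L^p$ and of $H^k$,
$0\le k\le3$, with uniform bounds. Moreover
$\|\nabla(f\circ X)\|_{H^k}\sim\|\nabla f\|_{H^k}$ for $0\le k\le2$, and for
matrix fields $M\in H^1_{\rm loc}$
\begin{equation}\label{piola}
(\det\nabla X)\,(\dv M)\circ X=\dv\big((M\circ X)\cof\nabla X\big).
\end{equation}
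If $X$ depends continuously on $t$ and $\nabla X-I\in C_tH^2$, then the
isomorphism and its inverse preserve $C_tH^2$.
\end{lemma}

\begin{proof}
Since $|\nabla X-I|\le\frac12$, the map $X$ is a bi-Lipschitz $C^1$
diffeomorphism. This settles $L^p$, and also $C_tL^2$ by density of $C_c$ in
$L^2$. Now $\nabla(f\circ X)=((\nabla f)\circ X)\nabla X$. By \eqref{prod} and
\eqref{comp}, multiplication by $(\nabla X)^{\pm1}$ is bounded on $H^k$ and on
$C_tH^k$ for $k\le2$. The claims on Sobolev spaces follow by induction on $k$.
Piola's identity \eqref{piola} is the substitution $x=X(y)$ in
$\int\dv M\cdot\varphi=-\int M:\nabla\varphi$, $\varphi\in C^1_c$.
\end{proof}

The constraints \eqref{con} provide a reference configuration. Put
$K=F_0^{-1}$. Differentiating $KF_0=I$ gives
\begin{equation}\label{curl}
F_0^{lk}F_0^{qj}(\partial_lK^{aq}-\partial_qK^{al})
=-K^{ai}\big(F_0^{lk}\partial_lF_0^{ij}-F_0^{lj}\partial_lF_0^{ik}\big).
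\end{equation}
So the second constraint says that $F_0^{-1}=\nabla Y_0$ for some map $Y_0$. By
Lemma \ref{change}, $Y_0$ has an inverse $X_0$, and $\nabla X_0=F_0\circ X_0$.
Taking $M=\rho_0F_0^T$ in \eqref{piola}, we find
\begin{equation}\label{det}
(\det\nabla X_0)\,\big(\dv(\rho_0F_0^T)\big)\circ X_0
=\nabla\big((\rho_0\det F_0)\circ X_0\big).
\end{equation}
So the first constraint says that $\rho_0\det F_0$ is constant. Since
$\rho_0\det F_0-1\in L^2$, the constant is $1$.

We introduce the unknown $U=(G,v)$, with $U_0=(F_0-I,u_0)\circ X_0$, through
\begin{equation}\label{dict}
X(t)=X_0+\int_0^tv\,ds,\qquad(\rho,u,F)\circ X=(J^{-1},v,I+G),\qquad
J=\det(I+G).
\end{equation}
With $S(M)=\mu M+(\lambda+\mu)(\tr M)I$, the system for $U$ will be
\begin{equation}\label{lag}
G_t=\nabla v,\qquad
v_t=\dv\big(S(\nabla v)+\alpha G+\gamma(\tr G)I+N\big),\qquad U(0)=U_0,
\end{equation}
where $N=N(U)$ is given by
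\[
N(U)=\Big[S\big(\nabla v(I+G)^{-1}\big)+\big(P(1)-P(J^{-1})\big)I\Big]
\cof(I+G)-S(\nabla v)-\gamma(\tr G)I.
\]
Since $J^{-1}=1-\tr G+O(|G|^2)$, we can write
\begin{equation}\label{N}
N(U)=b(G)Z,\qquad Z=(G,\nabla v),\qquad b(0)=0,
\end{equation}
where $b$ is smooth near $0$ and takes values in linear maps. The estimates
below use nothing else about $N$.

\begin{lemma}\label{equiv}
The relations \eqref{dict} turn each strong solution of \eqref{lag} that is small
in $L^\infty_tH^2$ into a strong solution of \eqref{sys}--\eqref{data}. Each
strong solution of \eqref{sys}--\eqref{data} with $V$ small in $L^\infty_tH^2$
arises in this way. Moreover,
\begin{equation}\label{norms}
\|V\|_{L^p}\sim\|U\|_{L^p},\qquad\|\nabla V\|_{H^1}\sim\|\nabla U\|_{H^1},\qquad
\|\nabla u\|_{H^2}\sim\|\nabla v\|_{H^2}.
\end{equation}
\end{lemma}

\begin{proof}
Given $U$, define $X$ by \eqref{dict}; then $\nabla X=I+G$. Given $V$, solve
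$X_t=u(t,X)$, $X(0)=X_0$, which is possible because
$u\in C_tC_b\cap L^2_tC^1_b$, and put $U=(F-I,u)\circ X$. In both cases
$(t,y)\mapsto(t,X)$ is a $C^1$ diffeomorphism, and
\[
\partial_t(f\circ X)=(f_t+u\cdot\nabla f)\circ X,\qquad
\partial_t\nabla X=\nabla v=((\nabla u)\circ X)\nabla X.
\]
By uniqueness for linear ordinary differential equations, \eqref{def} is
equivalent to $F\circ X=\nabla X$. By Liouville's formula, \eqref{mass} is
equivalent to $(\rho\circ X)\det\nabla X=1$. Granted these two relations,
\eqref{mom} reads
\[
\rho(u_t+u\cdot\nabla u)
=\dv\big(S(\nabla u)+(P(1)-P(\rho))I+\alpha\rho FF^T\big).
\]
Since $((\rho FF^T)\circ X)\cof\nabla X=I+G$, identity \eqref{piola} shows that
this is equivalent to the second equation in \eqref{lag}. The regularity and
\eqref{norms} follow from \eqref{comp} and Lemma \ref{change}. That lemma is
applied to $X$ in the first case, and in the second case to $X^{-1}$, whose
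gradient is $F^{-1}$.
\end{proof}

\subsection{Estimates and the fixed point}

For $0<T\le\infty$ put
\[
D^2=\|\nabla G\|_{H^1}^2+\|\nabla v\|_{H^2}^2,\qquad
\|U\|_T^2=\sup_{0\le t<T}\|U(t)\|_{H^2}^2+\int_0^TD^2\,dt.
\]
The next lemma contains all the linear theory.

\begin{lemma}\label{lin}
Let $U_0\in H^2$, with $G_0$ a gradient, and let $N\in L^2(0,T;H^2)$ be given.
Then the linear problem \eqref{lag} has a unique strong solution, and
\begin{equation}\label{linest}
\|U\|_T\le C_1\big(\|U_0\|_{H^2}+\|N\|_{L^2(0,T;H^2)}\big).
\end{equation}
Furthermore,
\begin{equation}\label{point}
|\hat U(t,\xi)|\le C|\hat U_0(\xi)|+C\int_0^tr|\hat N(s,\xi)|\,ds,
\end{equation}
and there is a function $e(t,\xi)\sim|\hat U(t,\xi)|^2$ such that
\begin{equation}\label{lyap}
\partial_te+\kappa\Big(\frac{r^2}{1+r^2}|\hat G|^2+r^2|\hat v|^2\Big)
\le C|\hat N|^2.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $G$ remains a gradient, so $\hat G=i\,w\otimes n$ for a vector $w$
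with $|w|=|\hat G|$. The system becomes
\[
w_t=r\hat v,\qquad
\hat v_t=-r(\alpha I+\gamma\,n\otimes n)w
-r^2\big(\mu I+(\lambda+\mu)\,n\otimes n\big)\hat v+ir\hat Nn.
\]
Let $a$ run through a real orthonormal basis containing $n$. Define $c,\nu>0$ by
$(c^2,\nu)=(\alpha+\gamma,2\mu+\lambda)$ if $a=n$, and by
$(c^2,\nu)=(\alpha,\mu)$ otherwise. Then
$z=(z_1,z_2)=(c\,a\cdot w,\ a\cdot\hat v)$ is a damped oscillator:
\begin{equation}\label{osc}
\partial_tz_1=crz_2,\qquad\partial_tz_2=-crz_1-\nu r^2z_2+rf,\qquad
|f|\le|\hat N|.
\end{equation}
Put $\omega=r^2/(1+r^2)\le\min\{1,r^2\}$. By \eqref{osc} and Young's inequality,
\begin{align*}
\partial_t|z|^2&=-2\nu r^2|z_2|^2+2r\re(f\bar z_2)
\le-\nu r^2|z_2|^2+\nu^{-1}|f|^2,\\
\frac r{1+r^2}\,\partial_t\re(z_1\bar z_2)
&=\omega\Big(c|z_2|^2-c|z_1|^2+\re\big(\bar z_1(f-\nu rz_2)\big)\Big)\\
&\le-\frac c2\,\omega|z_1|^2+C\big(r^2|z_2|^2+|f|^2\big).
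\end{align*}
The first identity gives $\partial_t|z|\le r|f|$, hence \eqref{point}. For
\eqref{lyap}, fix a small $\epsilon>0$ and let $e$ be the sum of
$|z|^2+\epsilon\frac r{1+r^2}\re(z_1\bar z_2)$ over the three basis vectors.

Solving these equations for each $\xi$ defines the unique solution. Integrating
\eqref{lyap} in time and against $(1+r^2)^2d\xi$ gives \eqref{linest}. Finally,
$\sup_t|\hat U|^2\le C|\hat U_0|^2+C\int_0^T|\hat N|^2dt$, so $U\in C_tH^2$ by
dominated convergence.
\end{proof}

We turn to the nonlinear term.

\begin{lemma}\label{nonlin}
If $U$ and $\tilde U$ are small in $L^\infty_tH^2$, then
\begin{gather}
\|N(U)\|_{H^2}\le C\|\nabla G\|_{H^1}\big(\|U\|_{H^2}+D\big)
\le C\|U\|_{H^2}D,\label{NH}\\
\|N(U)\|_{L^1}\le C\|U\|_{H^2}^2,\qquad
\|\nabla N(U)\|_{L^1}\le C\|U\|_{H^2}D,\label{NL}\\
\|N(U)-N(\tilde U)\|_{L^2(0,T;H^2)}
\le C\big(\|U\|_T+\|\tilde U\|_T\big)\|U-\tilde U\|_T.\label{lip}
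\end{gather}
\end{lemma}

\begin{proof}
Write $N(U)-N(\tilde U)=(b(G)-b(\tilde G))Z+b(\tilde G)(Z-\tilde Z)$. By
\eqref{prod} and \eqref{comp},
\[
\|N(U)-N(\tilde U)\|_{H^2}\le C\|\nabla(G-\tilde G)\|_{H^1}\|Z\|_{H^2}
+C\|\nabla\tilde G\|_{H^1}\|Z-\tilde Z\|_{H^2}.
\]
Since $\|Z\|_{H^2}\le\|U\|_{H^2}+D$, the choice $\tilde U=0$ gives \eqref{NH}.
In each product, the norm $\|\cdot\|_T$ controls the first factor in
$L^2_t\cap L^\infty_t$ and the second in $L^\infty_t+L^2_t$. This gives
\eqref{lip}. For \eqref{NL}, apply the Cauchy--Schwarz inequality to
$|N|\le C|G||Z|$ and $|\nabla N|\le C(|\nabla G||Z|+|G||\nabla Z|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Map $U$ to the solution of the linear problem with data $U_0$ and source $N(U)$.
By \eqref{linest} and \eqref{lip}, for small $\delta_0$ this is a contraction of
the complete metric space
\[
\big\{U\in C([0,\infty);H^2):\ \|U\|_{T=\infty}\le2C_1\|U_0\|_{H^2}\big\}.
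\]
By Lemma \ref{equiv}, the fixed point yields a global strong solution
satisfying \eqref{energy}.

Suppose that another strong solution agrees with it up to a last time
$T_*\ge0$ and exists beyond $T_*$. For $T$ slightly larger than $T_*$, the left
side of \eqref{energy} for this solution is still at most $C\delta_0^2$ on
$[0,T]$. By Lemma \ref{equiv} it comes from a solution $\tilde U$ of \eqref{lag}
with $\|\tilde U\|_T\le C\delta_0$. Now \eqref{linest} and \eqref{lip} give
$\|U-\tilde U\|_T\le C\delta_0\|U-\tilde U\|_T$. Thus $U=\tilde U$ on $[0,T]$,
a contradiction.
\end{proof}

\section{Convergence rates}

From now on $U$ is the solution just constructed, and \eqref{low} is assumed. Set
\[
\E=\int(1+r^2)^2e\,d\xi\sim\|U\|_{H^2}^2,\qquad
\E_1=\int r^2(1+r^2)e\,d\xi\sim\|\nabla U\|_{H^1}^2\le CD^2.
\]
The identities in the proof of Lemma \ref{lin} show that
$|\partial_te|\le C(|\hat U|^2+r^2|\hat v|^2+|\hat N|^2)$, so both functions are
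locally absolutely continuous. For small $\delta_0$ we have $\E\le1$, and
\eqref{lyap} and \eqref{NH} give
\begin{align}
\E'+\kappa D^2&\le0,\label{E0}\\
\E_1'&\le C(\E+D^2)\,\E_1.\label{E1}
\end{align}
To extract the rates from these inequalities, we only need to bound $\hat U$
on $B$.

\subsection{Low frequencies}

We first compare Fourier transforms in the two systems of coordinates.

\begin{lemma}\label{transfer}
The additive constant in $Y_0$ can be chosen so that, for each fixed $t\ge0$,
\begin{equation}\label{tr}
\hat v=\hat m+O(r),\qquad\hat G=\hat\F-\hat\varrho I+O(r),\qquad
\tr\hat G=-\hat\varrho+O(r),
\end{equation}
with constants that may depend on $t$. In particular, $\hat U_0\in L^\infty(B)$.
\end{lemma}

\begin{proof}
The gradient $I-F_0^{-1}$ differs from $F_0-I$ by an $L^1$ function, so its
Fourier transform is bounded on $B$. As $r^{-1}\in L^2(B)$, it equals
$\nabla\psi$ for some $\psi\in L^2$. Choose $Y_0(x)=x-\psi(x)$. Then the
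displacement $\zeta=X(t,y)-y=\psi\circ X_0+\int_0^tv\,ds$ belongs to $L^2$.
Since $\rho\,dx=dy$,
\[
\big|\widehat{\rho f}-\widehat{f\circ X}\big|
=\Big|\int e^{-iy\cdot\xi}\big(e^{-i\zeta\cdot\xi}-1\big)\,f\circ X\,dy\Big|
\le Cr\|\zeta\|_{L^2}\|f\|_{L^2}
\]
for $f\in L^1\cap L^2$, and by density for $f\in L^2$. The choices $f=u$ and
$f=F-I$ give the first two relations. Identity \eqref{det} at time $t$ shows that
$\dv\F^T=0$, that is, $n^T\hat\F=0$. Since $\tr\hat G=n^T\hat Gn$, the third
relation follows. Finally, $m_0$ and $\rho_0(F_0-I)$ differ from $u_0$ and
$F_0-I$ by $L^1$ functions, so $\hat U_0$ is bounded on $B$.
\end{proof}

The next lemma propagates this bound. No smallness in \eqref{low} is needed,
because Nash's inequality makes the estimate sublinear.

\begin{lemma}\label{nash}
We have $\sup_{t\ge0}\|\hat U(t)\|_{L^\infty(B)}<\infty$ and $\E^{5/3}\le CD^2$.
\end{lemma}

\begin{proof}
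If $\E$ vanishes at some time, it stays zero by \eqref{E0}. So fix $T<\infty$
with $\E>0$ on $[0,T)$, and let
$A=1+\sup_{t\le T}\|\hat U(t)\|_{L^\infty(B)}$. By \eqref{point}, \eqref{NL} and
Lemma \ref{transfer},
\begin{equation}\label{A}
A\le C+C\int_0^T\E^{1/2}D\,dt<\infty.
\end{equation}
Splitting the integral that defines $\E$ at a radius $R\le1$ gives
$\E\le C_2A^2R^3+CR^{-2}D^2$, with $C_2\ge1$. The choice $R^3=\E/(2C_2A^2)$ yields
Nash's inequality
\begin{equation}\label{nashineq}
\E^{5/6}\le CA^{2/3}D.
\end{equation}
Together with \eqref{E0}, it implies
\[
\E^{1/2}D\le CA^{2/3}\E^{-1/3}D^2\le-CA^{2/3}\big(\E^{2/3}\big)'.
\]
So \eqref{A} becomes $A\le C+CA^{2/3}$. Hence $A$ is bounded independently of
$T$, and \eqref{nashineq} gives the second claim.
\end{proof}

\subsection{Decay of the solution and its derivatives}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By \eqref{E0} and Lemma \ref{nash}, $\E'+\kappa\E^{5/3}\le0$. Therefore
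\begin{equation}\label{decay}
\E(t)\le C(1+t)^{-3/2}.
\end{equation}
It follows that $\E+D^2$ is integrable on $(0,\infty)$. By \eqref{E1} and
Gronwall's inequality, $\E_1(t)\le C\E_1(s)$ whenever $s\le t$. Integrating in $s$
and using \eqref{E0} again, we get
\[
t\,\E_1(t)\le C\int_{t/2}^t\E_1\,ds\le C\int_{t/2}^tD^2\,ds\le C\E(t/2)
\le C(1+t)^{-3/2}.
\]
Since also $\E_1\le\E\le1$, we obtain $\E_1(t)\le C(1+t)^{-5/2}$. In view of
\eqref{norms}, this is \eqref{grad}. Estimate \eqref{Lp} holds for $p=2$ by
\eqref{decay}, for $p=6$ by \eqref{grad} and Sobolev's inequality, and in between
by interpolation.
\end{proof}

\section{Lower bounds on the decay rate}

Consider the oscillator \eqref{osc} with $a=n$, for which
$z=(-ic\tr\hat G,\ n\cdot\hat v)$. Lemma \ref{transfer} gives
$z(0)=(ic\hat\varrho_0,\ n\cdot\hat m_0)+O(r)$. For $\xi\in B$, Lemma \ref{nash},
\eqref{NL} and \eqref{decay} give
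\[
\int_0^t\big(\nu r^2|z_2|+r|f|\big)\,ds\le Cr^2t+Cr\int_0^\infty\E\,ds
\le C(r^2t+r).
\]
Without these two terms, \eqref{osc} is a rotation with angular speed $cr$.
Hence, uniformly for $t\ge0$ and $\xi\in B$,
\begin{equation}\label{rot}
\begin{aligned}
z_1&=ic\hat\varrho_0\cos(crt)+n\cdot\hat m_0\sin(crt)+O(r^2t+r),\\
z_2&=-ic\hat\varrho_0\sin(crt)+n\cdot\hat m_0\cos(crt)+O(r^2t+r).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $B_t=\{r\le\epsilon t^{-1/2}\}$, with $\epsilon>0$ fixed. By the
Riemann--Lebesgue lemma, the mean of $\cos^2(crt)$ over $B_t$ satisfies
\[
3\int_0^1s^2\cos^2\big(c\epsilon\sqrt t\,s\big)\,ds\longrightarrow\frac12
\qquad(t\to\infty),
\]
and the same holds for $\sin^2(crt)$. So \eqref{rot}, \eqref{nondeg} and the
triangle inequality give
\[
\liminf_{t\to\infty}\Big(\frac1{|B_t|}\int_{B_t}|z_j|^2\,d\xi\Big)^{1/2}
\ge\frac{c\,c_0}{\sqrt2}-C\epsilon^2,\qquad j=1,2.
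\]
Choose $\epsilon$ so small that the right side is positive. By Plancherel's
theorem,
\[
\|\tr G(t)\|_{L^2}\ge\kappa t^{-3/4},\qquad\|v(t)\|_{L^2}\ge\kappa t^{-3/4}
\qquad\text{for large }t.
\]
Moreover $\varrho\circ X=-\tr G+O(|G|^2)$, and
$\|G\|_{L^4}^2\le C\E\le C(1+t)^{-3/2}$. By \eqref{dict} and Lemma \ref{change},
both \eqref{lb1} and \eqref{lb2} hold from some time $t_0$ on.

For each fixed $t$, \eqref{tr} and \eqref{rot} give
$\hat\varrho(t)=\hat\varrho_0+O(r)$ on $B$. Thus $\rho(t)\not\equiv1$, and
$F(t)\not\equiv I$ because $\rho\det F=1$. The two norms in \eqref{lb1} are
therefore positive and continuous on $[0,t_0]$. After decreasing $c_1$,
\eqref{lb1} holds for all $t\ge0$.
\end{proof}

It remains to justify the two statements made after Theorem \ref{main}.

\begin{remark}\label{vac}
Let $V_0\in L^1$. Then $G_0$ is an integrable gradient, so $\hat G_0$ is
continuous and $\hat G_0(\xi)a=0$ whenever $0\ne\xi\perp a$. Letting $\xi\to0$ in
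$a^\perp$, for each vector $a$, gives $\hat G_0(0)=0$. (This is the familiar
argument for integrable solenoidal fields.) By \eqref{tr},
$\hat\varrho_0(0)=0$, so \eqref{nondeg} cannot hold.

The rate $t^{-3/4}$ is nevertheless optimal for integrable data. If
$\hat m_0(0)=\int\rho_0u_0\ne0$, the terms with $\hat m_0$ in \eqref{rot} have
root mean square over $B_t$ tending to $|\hat m_0(0)|/\sqrt6$, while those with
$\hat\varrho_0$ tend to zero. The proof above then gives all three lower bounds
for large $t$.
\end{remark}

\begin{remark}\label{ex}
Let $g=e^{-|x|^2}$ and $H=\nabla^2\Delta^{-1}g$, so that $H\in H^2$ and $\hat H$ is
bounded. For small $\epsilon>0$ take
\[
\rho_0=\det(I+\epsilon H),\qquad u_0=0,\qquad F_0=(I+\epsilon H)^{-1}.
\]
The constraints \eqref{con} hold by \eqref{curl} and \eqref{det}. Also
$V_0-\epsilon(g,0,-H)=O(\epsilon^2)$ in $L^1\cap H^2$, so all hypotheses of
Theorem \ref{main}(iii) are met. Since $\F_0$ is symmetric, the additional
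condition $|\hat\F_0^T-\hat\F_0|\le|\xi|^\eta$ of \cite{HuWu} holds as well. As
$u_0=0$, the bound \eqref{lb2} fails at $t=0$.
\end{remark}

\end{document}
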